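\documentclass[a4paper,12pt]{article}
\usepackage[a4paper,width=160mm,top=25mm,bottom=30mm]{geometry}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{lemma}[proposition]{Lemma}

\newcommand{\R}{\mathbb R}
\newcommand{\PP}[1]{\mathbf P\left[#1\right]}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cU}{\mathcal U}

\title{A short proof of the Russo--Seymour--Welsh theorem\\ for Voronoi percolation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  We give a short proof of Tassion's theorem that, in Voronoi percolation, a
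  uniform lower bound on the probability of crossing squares implies one for
  rectangles of any fixed shape. It rests on a single alternative: a crossing
  of a square either touches a column of small boxes or passes between two
  consecutive boxes. The probabilistic tools are the union bound, the FKG
  inequality and symmetry.
\end{abstract}

\section*{Introduction}

A Russo--Seymour--Welsh (RSW) theorem turns a lower bound for crossings of
squares into a lower bound for crossings of long rectangles. The first results
of this kind \cite{Rus78,SW78} concern Bernoulli percolation and are proved by
conditioning on the lowest crossing. That method meets an obstacle in Voronoi
percolation, because the cells along a path depend on the Poisson points on
both sides of it.

Bollob\'as and Riordan \cite{BR06} got around the obstacle by comparing
different scales, and obtained long crossings along an unbounded sequence of
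scales. Tassion \cite{Tas16} obtained them at every scale, using positive
association, symmetry and a quasi-independence property. K\"ohler-Schindler and
Tassion \cite{KT23} then showed that no independence is needed. Their argument
is the closest to the one given here, and the two are compared in Remark~1.

Color the cells of the Poisson--Voronoi tiling of the plane independently,
black with probability $p$ and white otherwise. Write $f_s(\rho)$ for the
probability that a black path joins the two vertical sides of
$[0,\rho s]\times[0,s]$ inside this rectangle. The purpose of this note is to
give a simpler proof of the main theorem of \cite{Tas16}.

\begin{theorem}\label{thm:main}
  Fix $p\in(0,1)$ and suppose that $\inf_{s\ge1}f_s(1)>0$. Then
  $\inf_{s\ge1}f_s(\rho)>0$ for every $\rho\ge1$.
\end{theorem}

At $p=1/2$ one has $f_s(1)=1/2$, and the box-crossing property and the
polynomial decay of the one-arm probability follow from Theorem~\ref{thm:main}
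as explained in \cite{Tas16}. The high-probability version, also due to
Tassion, comes out of the same lemmas as Theorem~\ref{thm:main}.

\begin{theorem}\label{thm:high}
  Fix $p\in(0,1)$ and suppose that $f_s(1)\to1$ as $s\to\infty$. Then
  $f_s(\rho)\to1$ for every $\rho\ge1$.
\end{theorem}

\begin{description}
\item[Remark 1.] The overall plan is that of \cite[Section~2]{KT23}. One goes
  down to the first scale at which long crossings are likely, carries a
  connection from that scale up through the intermediate ones, and glues at the
  small scale. Gluing two paths with a small circuit is borrowed from
  \cite[Lemma~3.1]{Tas16}.

  The new part is the induction step, Lemma~\ref{lem:step}. In \cite{KT23},
  crossings are first reduced to two auxiliary events, arms with prescribed
  targets and bridges. The induction then runs on a third event, the
  quasi-crossing, which needs a construction of its own and a topological
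  corridor lemma. Here the induction runs on the existence of one path leaving
  a small box, and the position of the box across the strip is left free.
  Because of this freedom we never have to control where a path ends, and the
  reductions, the quasi-crossings and the corridor lemma all disappear. The
  quantiles $\alpha_s$ and the decoupling estimate of \cite{Tas16} are not
  needed either.

\item[Remark 2.] The theorem of \cite{KT23} says more than
  Theorem~\ref{thm:main}: it starts from crossings in the short direction, and
  its hypothesis involves a single scale. We do not recover these refinements.
  The simplification is already present for the weaker, uniform statement
  whose proof is outlined in \cite[Section~2]{KT23}.

\item[Remark 3.] Apart from planar topology, the proof of
  Theorem~\ref{thm:main} uses three properties of the model: the FKG
  inequality, invariance under translations and the symmetries of the square,
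  and the fact that a given segment is black with positive probability.
\end{description}

\section{Voronoi percolation}\label{sec:model}

\subsection{Definitions and notation}

\paragraph{The model.}
Let $X$ be a Poisson process of intensity $1$ in $\R^2$. The cell of $z\in X$
consists of the points that are at least as close to $z$ as to any other point
of $X$. Given $X$, the cells are black with probability $p$, independently, and
a point of the plane is black if it belongs to a black cell. The parameter
$p\in(0,1)$ is fixed throughout, and $\mathbf P$ denotes the law of the model.
This law is invariant under the isometries of the plane.

\paragraph{Paths and circuits.}
Almost surely the cells form a locally finite family of convex polygons, so
black paths may be taken to be simple and polygonal. The \emph{height} of a
point is its second coordinate. We set
\[
  B_r=[-r,r]^2\qquad\text{and}\qquad S_s=[0,s]\times\R .
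\]
A \emph{crosscut} of $S_s$ is a simple polygonal path that joins the two
boundary lines of $S_s$ and otherwise lies in its interior. The complement in
$S_s$ of a crosscut $\gamma$ has two components. The one containing all
sufficiently low points is said to be \emph{below} $\gamma$, and the other one,
which contains all sufficiently high points, is \emph{above} $\gamma$.

For $0<r<t$, let $\cA_{r,t}$ be the event that some black circuit contained in
$B_t$ surrounds the interior of $B_r$. Such a circuit meets every path from
$B_r$ to the complement of $B_t$.

\subsection{External ingredients}

An event is \emph{increasing} if it is preserved by adding black points to $X$
and by removing white ones. These operations enlarge the black set. Hence the
existence of a black path in a prescribed, deterministic family of paths is an
increasing event.

\begin{proposition}[FKG inequality, {\cite[Section~3.1]{BR06}}]
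  Any two increasing events $\cE$ and $\cF$ satisfy
  $\PP{\cE\cap\cF}\ge\PP{\cE}\PP{\cF}$.
\end{proposition}

We recall the two classical gluing inequalities, with their proofs.

\begin{corollary}\label{cor:glue}
  For all $s,\kappa>0$ and every integer $n\ge1$,
  \[
    f_s(1+n\kappa)\ge f_s(1+\kappa)^{2n-1}
    \qquad\text{and}\qquad
    \PP{\cA_{s,2s}}\ge f_s(4)^4\ge f_s(5/4)^{92}.
  \]
\end{corollary}

\begin{proof}
  Cover $[0,(1+n\kappa)s]\times[0,s]$ by $n$ rectangles of size
  $(1+\kappa)s\times s$, consecutive ones overlapping in a square. Horizontal
  crossings of the $n$ rectangles and vertical crossings of the $n-1$ squares
  together cross the long rectangle. The FKG inequality and the bound
  $f_s(1)\ge f_s(1+\kappa)$ give the first claim. Next, $\cA_{s,2s}$ occurs if
  $[-2s,2s]\times[s,2s]$ and its three images under quarter turns are crossed
  lengthwise, so its probability is at least $f_s(4)^4$. The last inequality is
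  the first claim with $\kappa=1/4$ and $n=12$.
\end{proof}

Bounded scales cause no difficulty. The segment $[0,L]\times\{0\}$ meets a
finite number $N_L$ of cells, and they are all black with probability
$\mathbf E[p^{N_L}]$. Therefore
\begin{equation}\label{eq:small}
  f_s(\rho)\ge\mathbf E[p^{N_L}]>0\qquad\text{whenever }\rho s\le L .
\end{equation}

\subsection{Organization of the proof of Theorem~\ref{thm:main}}

For $r,s>0$ and $x\in[0,s]$, define the \emph{arm event}
\[
  \cU_{r,s}(x)=\bigl\{\text{a black path in $S_s$ joins $(x,0)+B_r$ to a point
  of height at least $7s/8$}\bigr\}.
\]
Given a constant $a\in(0,1)$, to be chosen in Section~\ref{sec:main}, we say
that
\begin{itemize}
\item the scale $s$ is \emph{good} if $f_s(5/4)\ge a^3$;
\item the scale $s$ is \emph{reached from $r$} if $\PP{\cU_{r,s}(x)}\ge a$ for
  some $x\in[0,s]$.
\end{itemize}
The proof has two steps.
\begin{description}
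\item[Step 1: extending arms.] In Section~\ref{sec:arms} we show that $8r$ is
  reached from $r$, and that being reached from $r$ passes from $s$ to $8s$
  unless $s$ is good. Consequently every large scale is reached from a good
  one.
\item[Step 2: joining two arms.] In Section~\ref{sec:main} we join an upward
  and a downward arm by a circuit at the good scale. Their total vertical
  extent is $7s/4$ while the strip has width $s$, so this produces a long
  crossing.
\end{description}

\section{Extending arms}\label{sec:arms}

\begin{lemma}\label{lem:start}
  If $f_{8r}(1)\ge33a$, then $8r$ is reached from $r$.
\end{lemma}

\begin{proof}
  The four boxes $(x,0)+B_r$ with $x\in\{r,3r,5r,7r\}$ cover the bottom side of
  $[0,8r]^2$. A vertical black crossing of this square thus implies one of the
  four events $\cU_{r,8r}(x)$, and one of them has probability at least $a$.
\end{proof}

\begin{lemma}\label{lem:step}
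  Suppose that $f_{8s}(1)\ge33a$ and that $s$ is reached from $r$. Then $s$ is
  good, or $8s$ is reached from $r$.
\end{lemma}

\begin{proof}
  Choose $x\in[0,s]$ with $\PP{\cU_{r,s}(x)}\ge a$, and consider the column of
  boxes
  \[
    K_j=\bigl((x,js/2)+B_r\bigr)\cap S_s,\qquad 0\le j\le16 .
  \]
  We define $33$ increasing events:
  \begin{itemize}
  \item $\cH_j$, for $0\le j\le16$: a black path in $[0,8s]^2$ joins $K_j$ to
    the right side of this square;
  \item $\cG_j$, for $0\le j\le15$: some black crosscut of $S_s$ has $K_j$ below
    it and $K_{j+1}$ above it.
  \end{itemize}
  If $[0,8s]^2$ has a horizontal black crossing, one of these events occurs.
  Indeed, if the crossing meets some $K_j$, then $\cH_j$ occurs. If not, it
  contains a crosscut $\gamma$ of $S_s$ that avoids all the boxes. Each box is
  connected, so it lies either below or above $\gamma$. The heights along
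  $\gamma$ belong to $[0,8s]$, while $(x,0)\in K_0$ and $(x,8s)\in K_{16}$.
  Hence $K_0$ is below $\gamma$ and $K_{16}$ is above it, and some $\cG_j$
  occurs.

  By the union bound, one of the $33$ events has probability at least $a$.

  \medskip\noindent\emph{Case 1: $\PP{\cH_j}\ge a$.}
  The path in $\cH_j$ stays in $\R\times[0,8s]$ and joins $(x,js/2)+B_r$ to a
  point with first coordinate $8s\ge x+7s$. The isometry $(u,v)\mapsto(v,u-x)$
  sends it to a path in $S_{8s}$ from $(js/2,0)+B_r$ to a point of height at
  least $7s$. Thus $\PP{\cU_{r,8s}(js/2)}\ge a$, and $8s$ is reached from $r$.

  \medskip\noindent\emph{Case 2: $\PP{\cG_j}\ge a$.}
  Put
  \[
    h_+=\frac{js}2+\frac{7s}8,\qquad h_-=\frac{(j+1)s}2-\frac{7s}8,
    \qquad\text{so that}\quad h_+-h_-=\frac{5s}4 .
  \]
  The existence of a black path in $S_s$ from $K_j$ to height at least $h_+$ is
  a vertical translate of $\cU_{r,s}(x)$. The existence of one from $K_{j+1}$
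  to height at most $h_-$ is the image of $\cU_{r,s}(x)$ under a reflection in
  a horizontal line. By the FKG inequality, with probability at least $a^3$
  both arms exist, together with a crosscut $\gamma$ as in $\cG_j$ (see
  Fig.~\ref{fig:step}).

  On this event, $\gamma$ is connected by black paths in $S_s$ to a point of
  height at least $h_+$. This is clear if the arm from $K_j$ meets $\gamma$.
  Otherwise that arm starts below $\gamma$ and stays below it. The vertical
  half-line going up from its endpoint must then meet $\gamma$, so $\gamma$
  itself has a point of height at least $h_+$. In the same way, using the arm
  from $K_{j+1}$, the crosscut is connected in $S_s$ to a point of height at
  most $h_-$. The rectangle $[0,s]\times[h_-,h_+]$ therefore has a vertical
  black crossing. Hence $f_s(5/4)\ge a^3$, and $s$ is good.
\end{proof}

\begin{figure}[htbp]
  \centering
  \begin{tikzpicture}[scale=1.05]
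    \draw (0,-2)--(0,4);
    \draw (4,-2)--(4,4);
    \draw[dashed] (0,3.5)--(4,3.5) node[right]{$h_+$};
    \draw[dashed] (0,-1.5)--(4,-1.5) node[right]{$h_-$};
    \draw[fill=gray!25] (2.3,-0.3) rectangle (2.9,0.3);
    \draw[fill=gray!25] (2.3,1.7) rectangle (2.9,2.3);
    \node[below] at (2.6,-0.3) {$K_j$};
    \node[above] at (2.6,2.3) {$K_{j+1}$};
    \draw[very thick] plot[smooth] coordinates
      {(0,0.4) (1,1.3) (2,0.8) (3,1.1) (4,0.8)};
    \node[left] at (0,0.4) {$\gamma$};
    \draw[thick] plot[smooth] coordinates
      {(2.9,0.1) (3.5,0.5) (3.3,1.6) (3.7,2.6) (3.3,3.5)};
    \draw[thick] plot[smooth] coordinates
      {(2.3,2) (1.6,1.9) (1.8,0.3) (1.1,-0.6) (1.4,-1.5)};
    \draw[<->] (0,-2.25)--(4,-2.25) node[midway,below]{$s$};
  \end{tikzpicture}
  \caption{Case 2. An arm goes up from the lower box, another goes down from
    the upper box, and the crosscut $\gamma$ links them.}
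  \label{fig:step}
\end{figure}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

\begin{lemma}\label{lem:close}
  If $r\le s/8$ and $s$ is reached from $r$, then
  $f_{3s/2}(7/6)\ge a^2\,\PP{\cA_{r,s/4}}$.
\end{lemma}

\begin{proof}
  Choose $x\in[0,s]$ with $\PP{\cU_{r,s}(x)}\ge a$. Intersect $\cU_{r,s}(x)$,
  its reflection in the horizontal axis, and the translate of $\cA_{r,s/4}$ by
  $(x,0)$. Both arms start in $(x,0)+B_r$ and leave $(x,0)+B_{s/4}$, so both
  meet the circuit. The union of the arms and the circuit lies in
  $[-s/4,5s/4]\times\R$. It therefore contains a vertical crossing of
  $[-s/4,5s/4]\times[-7s/8,7s/8]$, a rectangle of width $3s/2$ and height
  $7s/4$. The FKG inequality gives the claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
  By the hypothesis and \eqref{eq:small}, we can choose $a>0$ so small that
  $f_s(1)\ge33a$ for all $s\ge1$ and that every scale in $[1,8]$ is good.

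  Let $s\ge8$. The sequence $s/8,\,s/8^2,\,\ldots$ visits $[1,8]$, so it has a
  first good term $r$, and $r\ge1$. By Lemma~\ref{lem:start}, $8r$ is reached
  from $r$. No term of the sequence larger than $r$ is good. Applying
  Lemma~\ref{lem:step} to these terms in increasing order, we find that $s$ is
  reached from $r$. Since $r$ is good and $2r\le s/4$,
  Corollary~\ref{cor:glue} gives $\PP{\cA_{r,s/4}}\ge a^{276}$. By
  Lemma~\ref{lem:close},
  \[
    f_{3s/2}(7/6)\ge a^{278}\qquad\text{for all }s\ge8 .
  \]
  Corollary~\ref{cor:glue} now yields $\inf_{s\ge12}f_s(\rho)>0$ for every
  $\rho\ge1$, and \eqref{eq:small} covers the scales $1\le s\le12$.
\end{proof}

\section{Proof of Theorem~\ref{thm:high}}\label{sec:high}

We use two more classical facts. The first is ergodicity: every
translation-invariant event of the colored Poisson process has probability $0$
or $1$ (see e.g.\ \cite[Chapter~2]{MR96}). The second is the square root trick
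(see e.g.\ \cite{Gri99}). If $\cE_1,\ldots,\cE_k$ are increasing, the FKG
inequality for their complements gives
\begin{equation}\label{eq:sqrt}
  1-\PP{\cE_1\cup\dots\cup\cE_k}\ge\Bigl(1-\max_{1\le i\le k}\PP{\cE_i}\Bigr)^k .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:high}]
  By \eqref{eq:small}, the hypothesis of Theorem~\ref{thm:main} holds, and so
  $\inf_{n\ge1}\PP{\cA_{n,2n}}>0$. The event that every bounded set is
  surrounded by a black circuit is the decreasing intersection over $n$ of the
  events $\bigcup_{t>n}\cA_{n,t}$, so its probability is positive. It is
  translation invariant, so its probability is $1$. Thus
  \begin{equation}\label{eq:circuits}
    \lim_{t\to\infty}\PP{\cA_{r,t}}=1\qquad\text{for every }r>0 .
  \end{equation}

  Fix any $a\in(0,1)$, and choose $r_0$ such that $f_s(1)\ge1-(1-a)^{33}$ for
  all $s\ge r_0$. In Lemmas~\ref{lem:start} and~\ref{lem:step}, the lower bound
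  $33a$ served only to find an event of probability at least $a$ among at most
  $33$ increasing events that cover the crossing event of a square. By
  \eqref{eq:sqrt}, the lower bound $1-(1-a)^{33}$ does the same. The
  conclusions of both lemmas therefore hold at all scales at least $r_0$.

  For $s\ge8r_0$, let $r$ be the first term of $s/8,\,s/8^2,\,\ldots$ that is
  good or smaller than $8r_0$. Then $r\ge r_0$, and as before $s$ is reached
  from $r$. If $r$ is good, then $\PP{\cA_{r,s/4}}\ge a^{276}$. Otherwise
  $r<8r_0$, and by \eqref{eq:circuits} we have
  $\PP{\cA_{r,s/4}}\ge\PP{\cA_{8r_0,s/4}}\ge a^{276}$ for $s$ large enough.
  Lemma~\ref{lem:close} gives $\liminf_{s\to\infty}f_s(7/6)\ge a^{278}$.
  Letting $a\to1$ and applying Corollary~\ref{cor:glue} completes the proof.
\end{proof}

\end{document}
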